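\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\cR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\A}[1]{\textup{\textbf{(#1)}}}

\begin{document}

\title[An $L^2$ proof for degenerate Kolmogorov martingale problems]{An $L^2$ proof of well-posedness for degenerate Kolmogorov martingale problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Menozzi's theorem on chains of stochastic differential equations in which the noise is transmitted by a nonlinear drift. The martingale problem is well posed when the diffusion matrix is merely continuous in space, and a Krylov estimate holds in the optimal range of exponents when it is uniformly continuous. Calder\'on--Zygmund theory is replaced by one $L^2$ inequality, which follows from Plancherel's theorem. The constant in the Krylov estimate turns out to be independent of the starting point.
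\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}

Let $n\ge2$ and let $W$ be a $d$-dimensional Brownian motion. This paper concerns uniqueness in law for the chain
\begin{equation}\label{sde}
\begin{aligned}
dX^1_t&=F_1(t,X^1_t,\dots,X^n_t)\,dt+\sigma(t,X^1_t,\dots,X^n_t)\,dW_t,\\
dX^i_t&=F_i(t,X^{i-1}_t,\dots,X^n_t)\,dt,\qquad 2\le i\le n,
\end{aligned}
\end{equation}
whose components take values in $\R^d$. Only the first equation contains noise. The others receive it through the drift, provided that the matrices $D_{x_{i-1}}F_i$ are invertible. The case $n=2$ includes Langevin dynamics and models for Asian options, and longer chains occur in heat conduction; see \cite{Men18} for references.

When $a=\sigma\sigma^*$ is uniformly elliptic and H\"older continuous, the parametrix method applies. Delarue and Menozzi \cite{DM} used it to obtain Gaussian bounds on the density, and Menozzi \cite{Men11} proved weak uniqueness by adapting an argument of Bass and Perkins \cite{BP}. Chaudru de Raynal and Menozzi \cite{CM} later allowed H\"older continuous drifts.

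When $a$ is only continuous, the remainder of the parametrix need not be absolutely integrable, and cancellations must be used. For a single non-degenerate equation, Stroock and Varadhan \cite{SV} did this by means of Calder\'on--Zygmund estimates in $L^p$. Brunick \cite{Bru} and Priola \cite{Pri} followed the same route for degenerate equations with linear drift, the latter relying on \cite{BCLP}. Brunick also treated two-block systems with a $C^2$ nonlinear drift. For measurable $a$ in the kinetic case, occupation estimates and weak existence were recently obtained by Hao and Zhang \cite{HZ}; see also \cite{LMMNSZ}.

Uniqueness for \eqref{sde} with continuous $a$ is the main theorem of Menozzi \cite{Men18}, and we know of no other proof in this generality. That proof constructs a local quasi-metric adapted to the flow of the drift. It checks size, regularity and cancellation conditions for a singular kernel and its adjoint, and then applies a covering theorem and Bramanti's theorem on singular integrals in non-doubling spaces \cite{Bra}. The density estimates require a further localization in tubes around the flow.

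We prove the whole theorem without these tools. The argument rests on three observations.
\begin{enumerate}
\item The singular part of the remainder is a product of two square functions. Its $L^2$ bound therefore follows from Plancherel's theorem.
\item The $L^2$ bound is enough for the density. An absorption argument shows that the $L^2$ norm of the density blows up at the initial time no faster than that of a Gaussian. Interpolation with the total mass then gives every exponent in the Krylov estimate.
\item The $L^2$ bound is enough for uniqueness. It implies that the overlap between the marginals of two solutions cannot decrease in time. It also implies that this overlap tends to $1$ at the initial time, because both marginals are then close to the same Gaussian.
\end{enumerate}
In addition, we freeze a mollification of $a$ along the flow, rather than a matrix that is constant in space. For uniformly continuous $a$, no localization is then needed.

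Several ingredients are borrowed. The perturbation scheme, and the idea of compensating the initial singularity by a power of time, come from \cite[Chapters 7 and 9]{SV}. The frozen kernel is that of \cite{DM,Men11}, and Lemma \ref{lem:kernel} is a variant of estimates in \cite{DM,Men11,Men18}; we prove it in full. Square functions are a classical tool \cite{Ste}, and extracting the common part of two laws goes back to Doeblin. An $L^2$ perturbation argument was used for another degenerate martingale problem by Athreya, Barlow, Bass and Perkins \cite{ABBP}, who reach every starting point by proving that resolvents are continuous. Observation (3) takes the place of such a regularity theorem.

Section \ref{sec:main} contains the assumptions and the theorem. Section \ref{sec:frozen} introduces the frozen kernel and states the $L^2$ estimate, which is proved in Section \ref{sec:L2}. The theorem is deduced in Section \ref{sec:proof}. The elementary bounds on the kernel are checked in Section \ref{sec:tech}.

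\section{Assumptions and Main Results}\label{sec:main}

\subsection{Notations and Assumptions}

Put $N=nd$ and $\kappa=n^2d/2$, so that $\kappa\ge2$. Points of $\R^N$ are written $x=(x_1,\dots,x_n)$ with $x_i\in\R^d$. The symbols $D$, $D^2$ denote the gradient and Hessian in $x$, and $D_1^2$, $\Delta_1$ the Hessian and Laplacian in $x_1$. We set $F=(F_1,\dots,F_n)$, $B=(I_d,0,\dots,0)^*$ and $U:V=\tr(U^*V)$. The generator of \eqref{sde} is
\[
L_t=F(t,x)\cdot D+\tfrac12\,a(t,x):D_1^2 .
\]
For a function of $(t,x)$ we write $f_t=f(t,\cdot)$. The norm and scalar product of $L^2(\R^N)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_{s,T}$ is the norm of $L^2((s,T)\times\R^N)$.

The coefficients are Borel measurable. Assumption \A{A} consists of the following four conditions, which are those of \cite{Men18}.
\begin{itemize}
\item[\A{C}] For all $T$ and $x$, $\sup_{t\le T}|a(t,y)-a(t,x)|\to0$ as $y\to x$.
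\item[\A{UE}] $\Lambda^{-1}I_d\le a\le\Lambda I_d$ for some $\Lambda\ge1$.
\item[\A{S}] $F(\cdot,0)$ is bounded. Uniformly in time, $F$ is Lipschitz in space, and each $D_{x_{i-1}}F_i$ is $\eta$-H\"older in space for some $\eta\in(0,1]$.
\item[\A{ND}] For $2\le i\le n$, $D_{x_{i-1}}F_i$ takes its values in a closed convex set $\mathcal E_{i-1}\subset\R^{d\times d}$ consisting of invertible matrices.
\end{itemize}
Uniform continuity of $a$ is understood in space only:
\begin{itemize}
\item[\A{UC}] For all $T$, $\omega_T(r):=\sup_{t\le T,\,|x-y|\le r}|a(t,x)-a(t,y)|\to0$ as $r\to0$.
\end{itemize}
A constant is \emph{structural} if it depends only on $n,d,\Lambda,\eta$, the Lipschitz and H\"older constants in \A{S}, and the sets $\mathcal E_i$. Unless stated otherwise, $C$ and $c$ are positive structural constants that may change from line to line.

Let $X$ be the canonical process on $C([s,\infty),\R^N)$. A \emph{solution from $(s,x)$} of the martingale problem is a probability $\PP$ such that $\PP[X_s=x]=1$ and
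\[
\varphi(t,X_t)-\int_s^t(\partial_r+L_r)\varphi(r,X_r)\,dr
\]
is a martingale for every $\varphi\in C^{1,2}_c(\R^+\times\R^N)$. Under such a probability,
\begin{equation}\label{semimart}
X_t=x+\int_s^tF(r,X_r)\,dr+BM_t,
\end{equation}
where $M$ is a continuous martingale with $M_s=0$ and bracket $\int_s^ta(r,X_r)\,dr$.

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Assume \A{A}.
\begin{itemize}
\item[(i)] For every $(s,x)\in\R^+\times\R^N$ there is exactly one solution $\PP_{s,x}$ from $(s,x)$. In particular, uniqueness in law holds for \eqref{sde}.
\item[(ii)] For almost every $t>s$, the law of $X_t$ under $\PP_{s,x}$ has a density.
\item[(iii)] Assume also \A{UC}, and let $T>0$ and $p>(n^2d+2)/2$. There is a constant $C'$, depending only on $T$, $p$, $\omega_T$ and the structural constants, such that
\begin{equation}\label{krylov}
\E_{s,x}\int_s^T|f(t,X_t)|\,dt\le C'\|f\|_{L^p([0,T]\times\R^N)}
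\end{equation}
for all $(s,x)\in[0,T)\times\R^N$ and all Borel functions $f$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{Men18}, where (ii) and (iii) are obtained for uniformly continuous $a$, with an additional factor $1+|x|$ on the right of \eqref{krylov}. The range of $p$ is optimal, as the Gaussian case shows. The Calder\'on--Zygmund estimates of \cite{Men18} for $p\ne2$ are neither used nor recovered here.
\end{remark}

\section{Frozen Kernel and Perturbation Formula}\label{sec:frozen}

Fix $\delta\in(0,1]$, $T>0$, and a Borel field $\varsigma(t,x)$ of symmetric matrices that satisfies \A{UE} and is $\ell$-Lipschitz in $x$. We put $\gamma(h)=(1+\ell)h^{\eta/2}$ and suppose that
\begin{equation}\label{small}
|a-\varsigma|\le\delta\ \text{ on }[0,T]\times\R^N,\qquad\gamma(T)\le\delta .
\end{equation}
In particular $T\le1$ and $\int_0^T\gamma(h)\,dh/h\le C\delta$. Under \A{UC}, condition \eqref{small} can be met for any $\delta$: take for $\varsigma$ a spatial mollification of $a$, and then take $T$ small enough. The threshold for $T$ depends only on $\delta$, the modulus of continuity of $a$ and the structural constants. We stress that structural constants do not depend on $\delta$, $T$, $\varsigma$ or $\ell$.

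\subsection{The kernel}

Let $\theta_{t,s}$ be the flow of $F$, so that $\partial_t\theta_{t,s}(x)=F(t,\theta_{t,s}(x))$ and $\theta_{s,s}(x)=x$. For $s,t\in[0,T]$ it is $C$-Lipschitz, with inverse $\theta_{s,t}$. Let $A(t,x)$ be the $N\times N$ matrix whose block $(i,i-1)$ is $D_{x_{i-1}}F_i(t,x)$ for $2\le i\le n$, the other blocks being zero. Let $g(H,\cdot)$ be the centered Gaussian density on $\R^N$ with covariance $H$. The notation $\partial^\alpha g$ refers to derivatives in the second argument.

Given $(t,y)$, we freeze the coefficients along the integral curve ending there:
\[
A_r=A(r,\theta_{r,t}(y)),\qquad\varsigma_r=\varsigma(r,\theta_{r,t}(y)).
\]
Let $R$ solve $\partial_sR(s,r)=A_sR(s,r)$ with $R(r,r)=I$. For $0\le s<t\le T$ define
\begin{gather*}
H_s=\int_s^tR(s,r)B\varsigma_rB^*R(s,r)^*\,dr,\qquad q(s,t,x,y)=g\big(H_s,x-\theta_{s,t}(y)\big),\\
Q_{s,t}\phi(x)=\int q(s,t,x,y)\phi(y)\,dy .
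\end{gather*}

The natural scales are given by $\D_h=\operatorname{diag}(h^{i-1/2}I_d)_{1\le i\le n}$, whose determinant is $h^\kappa$. Whenever $(s,t,x,y)$ is given, we write $h=t-s$ and
\begin{gather*}
v=\D_h^{-1}(x-\theta_{s,t}(y)),\qquad w=\D_h^{-1}(\theta_{t,s}(x)-y),\\
\bar H=\D_h^{-1}H_s\D_h^{-1},\qquad\bar R=\D_h^{-1}R(s,t)\D_h .
\end{gather*}
Thus $q=h^{-\kappa}g(\bar H,v)$. The matrices $\bar H,\bar R$ depend on $(s,t,y)$ but not on $x$. We denote by $\widetilde H,\widetilde R$ their values at $y=\theta_{t,s}(x)$. These depend on $(s,t,x)$ but not on $y$.

\begin{lemma}\label{lem:kernel}
For $0\le s<t\le T$ and $x,y\in\R^N$ the following hold.
\begin{itemize}
\item[(a)] $cI\le\bar H\le CI$, $\ |\bar R|+|\bar R^{-1}|\le C$, $\ \det\bar R=1$, and $c|v|\le|w|\le C|v|$.
\item[(b)] The linearization error $e=F(s,x)-F(s,\theta_{s,t}(y))-A_s(x-\theta_{s,t}(y))$ satisfies $|\D_h^{-1}e|\le Ch^{-1+\eta/2}(1+|v|^2)$.
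\item[(c)] For $|\alpha|\le3$, $\ |\partial^\alpha g(\bar H,v)-\partial^\alpha g(\widetilde H,\widetilde Rw)|\le C\gamma(h)e^{-c|v|^2}$.
\end{itemize}
\end{lemma}

The proof is in Section \ref{sec:tech}. Write $\Gamma=h^{-\kappa}e^{-c|v|^2}$. By (a), $\int\Gamma\,dx+\int\Gamma\,dy\le C$ and $\int\Gamma^2\,dy\le Ch^{-\kappa}$. Hence, by Schur's test and the Cauchy--Schwarz inequality, any operator $G$ whose kernel is bounded by $\Gamma$ satisfies
\begin{equation}\label{schur}
\|G\phi\|\le C\|\phi\|,\qquad\|G\phi\|_\infty\le C\|\phi\|_\infty,\qquad\|G\phi\|_\infty\le Ch^{-\kappa/2}\|\phi\| .
\end{equation}
Next put $K=\widetilde R^{-1}\widetilde H(\widetilde R^{-1})^*$. Then $cI\le K\le CI$ and $g(\widetilde H,\widetilde Rw)=g(K,w)$, so (c) gives
\begin{equation}\label{gauss}
|q-h^{-\kappa}g(K,w)|\le C\gamma(h)\Gamma .
\end{equation}
As a function of $y$, $h^{-\kappa}g(K,w)$ is the Gaussian density with mean $\theta_{t,s}(x)$ and covariance $\D_hK\D_h$. Consequently, for $\phi\in C_c(\R^N)$,
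\begin{equation}\label{identity}
\|Q_{s,t}\phi-\phi\circ\theta_{t,s}\|_\infty\to0\qquad\text{as }s\uparrow t .
\end{equation}

\subsection{The remainder}

Let $b(t,x)$ be a Borel field of $d\times d$ matrices with $|b|\le2\delta$. With $e$ as in (b), and derivatives taken in $x$, define
\begin{gather*}
k(s,t,x,y)=\tfrac12(\varsigma(s,x)-\varsigma_s):D_1^2q+e\cdot Dq,\\
\cR^b_{s,t}\phi(x)=\int\big(k+\tfrac12\,b(s,x):D_1^2q\big)\phi(y)\,dy .
\end{gather*}
By (a), $|\D_hDq|+h|D_1^2q|\le C\Gamma$. Also $|\varsigma(s,x)-\varsigma_s|\le\ell h^{1/2}|v|$. Together with (b), this yields
\begin{equation}\label{size}
|k|\le C\gamma(h)h^{-1}\Gamma,\qquad|k|+|b:D_1^2q|\le C\delta h^{-1}\Gamma .
\end{equation}
The second bound is not integrable at $h=0$. The following theorem, proved in Section \ref{sec:L2}, makes up for this.

\begin{theorem}[$L^2$ estimate]\label{thm:L2}
There is a structural constant $C_0$ such that, for $0\le s<T$ and $m,f\in L^2((s,T)\times\R^N)$,
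\[
\iint_{s<r<t<T}|\langle m_r,\cR^b_{r,t}f_t\rangle|\,dr\,dt\le C_0\,\delta\,\|m\|_{s,T}\|f\|_{s,T}.
\]
\end{theorem}

The \emph{occupation measure} of a process $Y$ on $(s,T)$ is $f\mapsto\E\int_s^Tf(t,Y_t)\,dt$. If it has a density $m$, then $m_t$ is the density of $Y_t$ for almost every $t$. To see this, test against $\psi(t)\phi(y)$ with $\phi$ in a countable dense subset of $C_c(\R^N)$.

\begin{lemma}[Perturbation formula]\label{lem:duhamel}
Let $Y$ be a continuous adapted process on $[s,T]$ with $dY_r=F(r,Y_r)\,dr+B\,dM_r$, where $M$ is a continuous martingale with bracket $\int_s^\cdot\Sigma_r\,dr$ and $|\Sigma_r-\varsigma(r,Y_r)|\le2\delta$. Suppose that its occupation measure has a density $m\in L^2((s,T)\times\R^N)$. Put $b(r,x)=\E[\Sigma_r-\varsigma(r,Y_r)\mid Y_r=x]$. Then, for $f\in C_c((s,T)\times\R^N)$,
\begin{equation}\label{duhamel}
\int_s^T\langle m_t,f_t\rangle\,dt=\E\int_s^TQ_{s,t}f_t(Y_s)\,dt+\iint_{s<r<t<T}\langle m_r,\cR^b_{r,t}f_t\rangle\,dr\,dt .
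\end{equation}
\end{lemma}

Here $b$ is defined as a Radon--Nikodym derivative with respect to the occupation measure, so it can be chosen Borel with $|b|\le2\delta$. When $\Sigma_r=a(r,Y_r)$, we can take $b=a-\varsigma$.

\begin{proof}
Fix $(t,y)$. The function $r\mapsto H_r$ is absolutely continuous, with $\dot H_r=A_rH_r+H_rA_r^*-B\varsigma_rB^*$. Since $H\,Dg(H,z)=-z\,g(H,z)$ and $\tr A_r=0$,
\[
\partial_r\,g(H_r,z)=\tfrac12\dot H_r:D^2g=-A_rz\cdot Dg-\tfrac12\varsigma_r:D_1^2g .
\]
Apply It\^o's formula to $g(H_r,Y_r-\theta_{r,t}(y))$ on $[s,t-\epsilon]$, where the derivatives of $g$ are bounded. This gives
\begin{multline*}
\E\,q(t-\epsilon,t,Y_{t-\epsilon},y)=\E\,q(s,t,Y_s,y)\\
+\E\int_s^{t-\epsilon}\big[k+\tfrac12(\Sigma_r-\varsigma(r,Y_r)):D_1^2q\big](r,t,Y_r,y)\,dr .
\end{multline*}
Multiply by $f(t,y)$, integrate over $y\in\R^N$ and $t\in(s+\epsilon,T)$, and let $\epsilon\to0$. By \eqref{schur}, \eqref{identity} and the continuity of $Y$, the left side tends to $\E\int_s^Tf(t,Y_t)\,dt$. The last term is the double integral in \eqref{duhamel} restricted to $t-r>\epsilon$, and it converges by Theorem \ref{thm:L2}.
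\end{proof}

\section{Derivation of the $L^2$ Estimate}\label{sec:L2}

\subsection{A square function}

For a multi-index $\alpha$, let $S^\alpha_{s,t}$ be the operator with kernel $h^{-\kappa}\partial^\alpha g(\bar H,v)$.

\begin{lemma}\label{lem:square}
If $1\le|\alpha|\le3$, $t\le T$ and $\phi\in L^2(\R^N)$, then
\[
\int_0^t\|S^\alpha_{s,t}\phi\|^2\,\frac{ds}{t-s}\le C\|\phi\|^2 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:kernel}(c) and \eqref{schur}, replacing the kernel by $h^{-\kappa}\partial^\alpha g(\widetilde H,\widetilde Rw)$ changes the operator by at most $C\gamma(h)$ in norm. This is harmless, since $\int_0^T\gamma(h)^2\,dh/h\le C$. By the chain rule, the new kernel is a linear combination of the kernels $h^{-\kappa}\partial^{\alpha'}g(K,w)$ with $|\alpha'|=|\alpha|$. The coefficients are bounded and do not depend on $y$. It therefore suffices to treat
\[
\widetilde S_{s,t}\phi(x)=h^{-\kappa}\int\partial^\alpha g(K,w)\phi(y)\,dy .
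\]

Choose a structural $c_0>0$ with $K\ge2c_0I$, and put $\psi=\partial^\alpha g(c_0I,\cdot)$. Then
\[
\partial^\alpha g(K,\cdot)=g(K-c_0I,\cdot)*\psi,\qquad 0\le g(K-c_0I,z)\le\Phi(z):=Ce^{-c|z|^2}.
\]
Write $\psi_h=h^{-\kappa}\psi(\D_h^{-1}\cdot)$, and define $\Phi_h$ likewise. Since $K$ does not depend on $y$,
\[
|\widetilde S_{s,t}\phi(x)|\le\big(\Phi_h*|\psi_h*\phi|\big)(\theta_{t,s}(x)).
\]
The flow is bi-Lipschitz and $\|\Phi_h\|_{L^1}\le C$, so $\|\widetilde S_{s,t}\phi\|\le C\|\psi_h*\phi\|$.

Because $|\alpha|\ge1$, the Fourier transform of $\psi_h$ satisfies $|\widehat{\psi_h}(\xi)|^2\le Cu(h)e^{-cu(h)}$, where $u(h)=|\D_h\xi|^2=\sum_ih^{2i-1}|\xi_i|^2$. As $u(h)\le hu'(h)$,
\[
\int_0^\infty|\widehat{\psi_h}(\xi)|^2\,\frac{dh}h\le C\int_0^\infty e^{-cu(h)}u'(h)\,dh\le C .
\]
Plancherel's theorem gives $\int_0^\infty\|\psi_h*\phi\|^2\,dh/h\le C\|\phi\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:L2}}

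Write $h=t-r$. By \eqref{size} and \eqref{schur}, the operator with kernel $k$ has norm at most $C\gamma(h)/h$. The integral of this bound over $(0,T)$ is at most $C\delta$, so Young's inequality in time gives the desired estimate for this part.

The other part is a sum of terms $\frac12\langle u_r,\partial_i\partial_jQ_{r,t}f_t\rangle$. Here $\partial_i,\partial_j$ are derivatives in coordinates of $x_1$, and $u=b_{ij}m$ satisfies $\|u\|_{s,T}\le2\delta\|m\|_{s,T}$. Each derivative of $q$ in $x_1$ produces a factor $h^{-1/2}$. Hence
\[
(1-h\Delta_1)\partial_jQ_{r,t}=h^{-1/2}S_{r,t},
\]
where $S_{r,t}$ is a fixed linear combination of operators $S^\alpha_{r,t}$ with $|\alpha|\in\{1,3\}$. It follows that
\[
|\langle u_r,\partial_i\partial_jQ_{r,t}f_t\rangle|\le\|\partial_i(1-h\Delta_1)^{-1}u_r\|\cdot h^{-1/2}\|S_{r,t}f_t\| .
\]
For fixed $r$, the square of the first factor has integral in $t$ at most $\|u_r\|^2$, by Plancherel's theorem and
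\[
\int_0^\infty\frac{|\xi_1|^2}{(1+h|\xi_1|^2)^2}\,dh\le1 .
\]
For fixed $t$, the square of the second factor has integral in $r$ at most $C\|f_t\|^2$, by Lemma \ref{lem:square}. The Cauchy--Schwarz inequality in $(r,t)$ completes the proof. \qed

\section{Derivation of Theorem \ref{thm:main} from the $L^2$ Estimate}\label{sec:proof}

We use three general facts from \cite{SV}. They concern martingale problems with locally bounded Borel coefficients and require no ellipticity.
\begin{itemize}
\item[(F1)] If the coefficients are bounded, and continuous in space, a solution exists from every point \cite[Theorem 6.1.7]{SV}.
\item[(F2)] Let $\PP$ be a solution from $(s,x)$ and $s\le t_1<\dots<t_j$. For almost every value $(z_1,\dots,z_j)$ of $(X_{t_1},\dots,X_{t_j})$, the conditional law of $(X_t)_{t\ge t_j}$ is a solution from $(t_j,z_j)$ \cite[Sections 6.2 and 10.1]{SV}.
\item[(F3)] Suppose that two problems have the same coefficients on a bounded open subset $U$ of $\R^+\times\R^N$, and that the first is well posed. Then any solution of the second from a point of $U$ agrees with the solution of the first up to the exit time from $U$ \cite[Theorem 10.1.1]{SV}.
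\end{itemize}

\subsection{Well posedness of the martingale problem}

Existence is standard. Let $\pi_j$ be the projection onto the closed ball $\{|x|\le j\}$. By (F1) there is a solution with drift $F(t,\pi_jx)$. These drifts grow at most linearly, uniformly in $j$, so the solutions are tight. For a test function $\varphi$ and large $j$, the function $(\partial_t+L_t)\varphi$ is unaffected by the truncation, and it is bounded and continuous in space. Every limit point is therefore a solution.

\subsubsection{An estimate valid for every solution}

Put $\beta=(\kappa-1)/2>0$.

\begin{proposition}\label{prop:density}
There is a structural $\delta_0\in(0,1]$, with $C_0\delta_0\le1/2$, such that the following holds. If \eqref{small} is satisfied with $\delta\le\delta_0$, then the occupation measure on $(0,T)$ of any solution from $(0,x)$ has a density $\rho$, and for $0<s<T$,
\begin{equation}\label{density}
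\|\rho\|_{s,T}\le Cs^{-\beta},\qquad\|\rho-q(0,\cdot,x,\cdot)\|_{s,T}\le C\delta s^{-\beta}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: smoothing the starting point.} Let $\zeta$ be uniform on the unit ball of $\R^N$ and independent of $X$, and add it to the initial $\sigma$-field. With the martingale $M$ of \eqref{semimart}, solve path by path
\[
Y_t=x+\epsilon\zeta+\int_0^tF(r,Y_r)\,dr+BM_t .
\]
By Gronwall's lemma, $|Y_t-X_t|\le C\epsilon$ on $[0,T]$. Hence $|a(t,X_t)-\varsigma(t,Y_t)|\le2\delta$ for small $\epsilon$. For a fixed path of $M$, the map $Y_0\mapsto Y_t$ is a bijection with $C$-Lipschitz inverse. Since $\zeta$ is independent of $M$, the variable $Y_t$ has a density bounded by $C\epsilon^{-N}$. The occupation density $m$ of $Y$ is thus bounded and integrable. So Lemma \ref{lem:duhamel} applies on $[0,T]$, and
\[
J:=\sup_{0<s<T}s^\beta\|m\|_{s,T}<\infty .
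\]

\emph{Step 2: absorption.} Let $m^0_t(y)=\E\,q(0,t,Y_0,y)$. Then $\|m^0_t\|\le Ct^{-\kappa/2}$, so $\|m^0\|_{s,T}\le Cs^{-\beta}$. For $f\in C_c((s,T)\times\R^N)$, formula \eqref{duhamel} reads
\[
\int_s^T\langle m_t-m^0_t,f_t\rangle\,dt=\int_s^T\!\!\int_0^t\langle m_r,\cR^b_{r,t}f_t\rangle\,dr\,dt .
\]
By Theorem \ref{thm:L2}, the region $r>s/2$ contributes at most $C_0\delta\|m\|_{s/2,T}\|f\|_{s,T}$. In the region $r\le s/2$ we have $t-r\ge t/2$, so \eqref{size} and \eqref{schur} give
\[
\|\cR^b_{r,t}f_t\|_\infty\le C\delta\,t^{-1-\kappa/2}\|f_t\| .
\]
As $m_r$ is a probability density, this region contributes at most
\[
C\delta\int_s^Tt^{-\kappa/2}\|f_t\|\,dt\le C\delta s^{-\beta}\|f\|_{s,T}.
\]
Therefore $s^\beta\|m-m^0\|_{s,T}\le C\delta(1+J)$, and so $J\le C+C\delta(1+J)$. Since $J$ is finite, $J\le C$ if $\delta_0$ is small enough. We have proved
\[
\|m\|_{s,T}\le Cs^{-\beta},\qquad\|m-m^0\|_{s,T}\le C\delta s^{-\beta},
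\]
with constants independent of $\epsilon$.

\emph{Step 3: the limit.} Test both inequalities against $f\in C_c((s,T)\times\R^N)$ and let $\epsilon\to0$. By dominated convergence,
\[
\int fm\to\E\int_s^Tf(t,X_t)\,dt,\qquad\int fm^0\to\int f\,q(0,\cdot,x,\cdot).
\]
The Riesz representation theorem yields the density $\rho$ and \eqref{density}.
\end{proof}

\subsubsection{Uniqueness for uniformly continuous $a$}

Assume \A{UC}, and fix $\varsigma$ and $T=T_0$ satisfying \eqref{small} with $\delta=\delta_0$. Let $\PP^1,\PP^2$ be two solutions from $(0,x)$. Denote by $\mu^i_t$ their marginals and by $\rho^i$ their occupation densities. The \emph{overlap}
\[
O(t)=(\mu^1_t\wedge\mu^2_t)(\R^N)
\]
equals $1$ exactly when $\mu^1_t=\mu^2_t$.

\smallskip
\emph{Step 1: $O$ is nondecreasing on $(0,T_0]$.} Let $0<s<T_0$. We may assume that $O(s)>0$. Put $\nu=\mu^1_s\wedge\mu^2_s$ and define probabilities
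\[
d\bar\PP^i=\frac1{O(s)}\,\frac{d\nu}{d\mu^i_s}(X_s)\,d\PP^i\le\frac1{O(s)}\,d\PP^i .
\]
Under both of them $X_s$ has law $\nu/O(s)$. The weight depends only on $X_s$, so after time $s$ the process $M$ is still a martingale with the same bracket. The occupation measure of $\bar\PP^i$ on $(s,T_0)$ has a density $m^i\le\rho^i/O(s)$, which is square integrable by \eqref{density}.

Write \eqref{duhamel} for $\bar\PP^1$ and $\bar\PP^2$, with the same $b=a-\varsigma$, and subtract. The initial terms cancel, and Theorem \ref{thm:L2} gives
\[
\|m^1-m^2\|_{s,T_0}\le\tfrac12\|m^1-m^2\|_{s,T_0}.
\]
Thus $m^1=m^2$. By continuity of the paths, $X_t$ has the same law under $\bar\PP^1$ and $\bar\PP^2$ for every $t\in[s,T_0]$. This law, multiplied by $O(s)$, lies below both $\mu^1_t$ and $\mu^2_t$. Hence $O(t)\ge O(s)$.

\smallskip
\emph{Step 2: $\limsup_{t\downarrow0}O(t)=1$.} Let $\delta\le\delta_0$. Choose a new $\varsigma$ and an arbitrarily small $T\le T_0$ satisfying \eqref{small}, and write $q_t=q(0,t,x,\cdot)$ for the corresponding kernel. Apply \eqref{density} with $s=T/2$. Since $1+2\beta=\kappa$, there is $t\in(T/2,T)$ such that, for $i=1,2$, the law $\mu^i_t$ has density $\rho^i_t$ and
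\[
\|\rho^i_t-q_t\|\le C\delta t^{-\kappa/2}.
\]
For $\lambda\ge1$, let $E=\{y:|\D_t^{-1}(\theta_{t,0}(x)-y)|\le\lambda\}$. Its volume is $C\lambda^Nt^\kappa$, so $\int_E|\rho^i_t-q_t|\le C\delta\lambda^{N/2}$. By \eqref{gauss} and Chebyshev's inequality, $\int_Eq_t\ge1-C\lambda^{-2}-C\delta$. Therefore
\[
O(t)\ge\int_E\big(q_t-|\rho^1_t-q_t|-|\rho^2_t-q_t|\big)\ge1-C\lambda^{-2}-C\delta\lambda^{N/2}.
\]
Taking $\lambda$ large and then $\delta$ small proves the claim.

\smallskip
\emph{Step 3: conclusion.} By Steps 1 and 2, $\mu^1_t=\mu^2_t$ for all $t\le T_0$. The argument is invariant under time translation. So for every $T_*$ there is $T_0>0$ such that two solutions from the same point $(s,x)$, with $s\le T_*$, have the same marginals on $[s,s+T_0]$.

Take two such solutions and times $s=t_0<t_1<\dots\le T_*$ with gaps at most $T_0$. Suppose that they give the same law to $(X_{t_0},\dots,X_{t_j})$. By (F2), for almost every value of this vector the two conditional laws are solutions from the same point. They therefore give the same law to $X_{t_{j+1}}$. By induction all finite-dimensional distributions coincide.

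\subsubsection{The general case}

Assume only \A{A}, and put $a_j(t,x)=a(t,\pi_jx)$. By \A{C} and the compactness of the ball, $a_j$ satisfies \A{UC}. The problem with coefficients $(a_j,F)$ is thus well posed. Let $\tau_j$ be the exit time of $(t,X_t)$ from $[0,j)\times\{|x|<j\}$. By (F3), for large $j$, any solution for $(a,F)$ agrees up to $\tau_j$ with the solution for $(a_j,F)$. Since $\tau_j\uparrow\infty$ along every continuous path, (i) follows.

\subsection{Existence of the density and Krylov estimate}

Assume \A{UC} and let $T,p$ be as in (iii). Then $p>\kappa+1>2$. There is $T_0\le1$, depending only on $\omega_T$ and the structural constants, such that Proposition \ref{prop:density} applies on every subinterval of $[0,T]$ of length $T_1\le T_0$. Translate such an interval to $[0,T_1]$, and let $\rho$ be the occupation density of the solution from $(0,x)$.

On the strip $(s,2s)\times\R^N$, with $2s\le T_1$, we have $\|\rho\|_{L^1}=s$ and $\|\rho\|_{L^2}\le Cs^{-\beta}$. If $p'$ is the exponent conjugate to $p$, H\"older's inequality on this strip gives
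\[
\|\rho\|_{L^{p'}}\le\|\rho\|_{L^1}^{1-2/p}\|\rho\|_{L^2}^{2/p}\le Cs^{1-(\kappa+1)/p}.
\]
The exponent is positive, so we can sum over $s=2^{-j}T_1$, $j\ge1$. We obtain
\[
\E_{0,x}\int_0^{T_1}|f(t,X_t)|\,dt\le C_p\|f\|_{L^p((0,T_1)\times\R^N)},
\]
with $C_p$ independent of $x$. To get \eqref{krylov}, cut $[s,T]$ into at most $\lceil T/T_0\rceil$ such intervals, and condition on the position at the left end of each by (F2). This proves (iii).

Finally assume only \A{A}, and let $Z\subset\R^+\times\R^N$ be a Borel set of measure zero. By (iii) for $(a_j,F)$ and by (F3), $\E_{s,x}\int_s^{\tau_j}\mathbf 1_Z(t,X_t)\,dt=0$ for large $j$. Letting $j\to\infty$ shows that the occupation measure of $\PP_{s,x}$ is absolutely continuous. This gives (ii) and completes the proof of Theorem \ref{thm:main}. \qed

\section{Proofs of the Technical Results}\label{sec:tech}

It remains to prove Lemma \ref{lem:kernel}. Throughout, $h=t-s\le1$.

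\subsection{The rescaled drift}

Let $x,x'\in\R^N$, $z=x-x'$ and $\bar z=\D_h^{-1}z$, so that $|z_i|\le h^{i-1/2}|\bar z|$. We claim that
\begin{align}
h\big|\D_h^{-1}\big(F(r,x)-F(r,x')\big)\big|&\le C|\bar z|,\label{lip}\\
h\big|\D_h^{-1}\big(F(r,x)-F(r,x')-A(r,x')z\big)\big|&\le Ch^{\eta/2}(1+|\bar z|^2).\label{lin}
\end{align}
The first bound holds because $F_i$ is Lipschitz and involves only the variables of index at least $i-1$. For the second, move $x'_{i-1}$ to $x_{i-1}$ first, and then the variables of index at least $i$. By \A{S}, the $i$-th block of $F(r,x)-F(r,x')-A(r,x')z$ is bounded by
\[
C|z_{i-1}|^{1+\eta}+C\sum_{j\ge i}|z_j|\le Ch^{i-3/2+\eta/2}|\bar z|^{1+\eta}+Ch^{i-1/2}|\bar z|,
\]
the first term being absent for $i=1$. Multiplying by $h^{3/2-i}$ gives \eqref{lin}. Part (b) is a special case of \eqref{lin}.

\subsection{Controls on the covariance and on the flow}

Put $r=s+h\tau$ with $\tau\in[0,1]$, and let $\mathsf A(\tau)=A_r$ and $\mathsf R(\tau)=\D_h^{-1}R(s,r)\D_h$. Since $h\D_h^{-1}A\D_h=A$ and $h^{1/2}\D_h^{-1}B=B$,
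\begin{equation}\label{rescaled}
\mathsf R'=-\mathsf R\mathsf A,\qquad\mathsf R(0)=I,\qquad\bar R=\mathsf R(1),\qquad\bar H=\int_0^1\mathsf RB\varsigma_rB^*\mathsf R^*\,d\tau .
\end{equation}
The matrix $\mathsf A$ is bounded and has trace zero. Hence $|\mathsf R|+|\mathsf R^{-1}|\le C$, $\det\mathsf R=1$ and $\bar H\le CI$.

For the lower bound, let $|\xi|=1$ and $\chi=\mathsf R^*\xi$. Then $\chi'=-\mathsf A^*\chi$ and $\xi\cdot\bar H\xi\ge\Lambda^{-1}\int_0^1|\chi_1|^2\,d\tau$. The values of $\mathsf A$ lie in the compact convex set $\mathcal A$ of subdiagonal block matrices whose block $(i,i-1)$ belongs to $\mathcal E_{i-1}$ and is bounded by the Lipschitz constant of $F$. It suffices to bound $\int_0^1|\chi_1|^2$ from below over all measurable $\mathsf A:[0,1]\to\mathcal A$ and all unit vectors $\chi(0)$.

Suppose that this integral tends to $0$ along a sequence $(\mathsf A^j,\chi^j)$. After passing to a subsequence, $\chi^j\to\chi$ uniformly by the Arzel\`a--Ascoli theorem, and $\mathsf A^j\to\mathsf A$ weakly in $L^2$. By convexity, $\mathsf A$ takes values in $\mathcal A$ almost everywhere. In the limit, $|\chi(0)|=1$, $\chi_1\equiv0$, and
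\[
\chi_{i-1}'=-\mathsf A_{i,i-1}^*\chi_i\qquad(2\le i\le n).
\]
The blocks $\mathsf A_{i,i-1}$ are invertible, so $\chi_2,\dots,\chi_n$ vanish in turn. This contradicts $|\chi(0)|=1$, and therefore $\bar H\ge cI$.

Next let $V(\tau)=\D_h^{-1}(\theta_{r,s}(x)-\theta_{r,t}(y))$, so that $V(0)=v$ and $V(1)=w$. By \eqref{lip}, $|V'|\le C|V|$. Hence
\begin{equation}\label{V}
c|v|\le|V(\tau)|\le C|v|\qquad(0\le\tau\le1).
\end{equation}
This completes the proof of (a).

\subsection{Change of the freezing curve}

Let $\widetilde{\mathsf A},\widetilde{\mathsf R}$ be the analogues of $\mathsf A,\mathsf R$ along the curve $\theta_{r,s}(x)$. By \eqref{V}, the two curves stay within distance $Ch^{1/2}|v|$ of each other. So $|\mathsf A-\widetilde{\mathsf A}|\le Ch^{\eta/2}|v|^\eta$, and the same bound holds for $|\mathsf R-\widetilde{\mathsf R}|$ by Gronwall's lemma. The values of $\varsigma$ on the two curves differ by at most $C\ell h^{1/2}|v|$. Thus \eqref{rescaled} gives
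\[
|\bar H-\widetilde H|\le C\gamma(h)(1+|v|).
\]
Moreover $(\widetilde{\mathsf R}V)'=\widetilde{\mathsf R}(V'-\widetilde{\mathsf A}V)$. By \eqref{lin} with $x'=\theta_{r,s}(x)$, and by \eqref{V}, we have $|V'-\widetilde{\mathsf A}V|\le Ch^{\eta/2}(1+|v|^2)$. Integrating over $[0,1]$,
\[
|\widetilde Rw-v|\le Ch^{\eta/2}(1+|v|^2).
\]

On the convex set $\{cI\le H\le CI\}$, the function $\partial^\alpha g(H,z)$ and its first derivatives in $(H,z)$ are bounded by $Ce^{-c|z|^2}$. It follows that
\[
|\partial^\alpha g(\bar H,v)-\partial^\alpha g(\widetilde H,\widetilde Rw)|\le C\big(|\bar H-\widetilde H|+|\widetilde Rw-v|\big)e^{-c|v|^2}.
\]
Indeed, if $|\widetilde Rw-v|\le1$ this is the mean value theorem. Otherwise we bound the two terms separately, using $|\widetilde Rw|\ge c|v|$. Inserting the two previous estimates and decreasing $c$ proves (c). \qed

\begin{thebibliography}{99}

\bibitem{ABBP} S.~R. Athreya, M.~T. Barlow, R.~F. Bass and E.~A. Perkins, \emph{Degenerate stochastic differential equations and super-Markov chains}, Probab. Theory Related Fields 123 (2002), 484--520.

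\bibitem{BP} R.~F. Bass and E.~A. Perkins, \emph{A new technique for proving uniqueness for martingale problems}, Ast\'erisque 327 (2009), 47--53.

\bibitem{Bra} M. Bramanti, \emph{Singular integrals in nonhomogeneous spaces: $L^2$ and $L^p$ continuity from H\"older estimates}, Rev. Mat. Iberoam. 26 (2010), 347--366.

\bibitem{BCLP} M. Bramanti, G. Cupini, E. Lanconelli and E. Priola, \emph{Global $L^p$ estimates for degenerate Ornstein--Uhlenbeck operators with variable coefficients}, Math. Nachr. 286 (2013), 1087--1101.

\bibitem{Bru} G. Brunick, \emph{Uniqueness in law for a class of degenerate diffusions with continuous covariance}, Probab. Theory Related Fields 155 (2013), 265--302; arXiv:1105.1821.

\bibitem{CM} P.-E. Chaudru de Raynal and S. Menozzi, \emph{Regularization effects of a noise propagating through a chain of differential equations: an almost sharp result}, Trans. Amer. Math. Soc. 375 (2022), 1--45; arXiv:1710.03620.

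\bibitem{DM} F. Delarue and S. Menozzi, \emph{Density estimates for a random noise propagating through a chain of differential equations}, J. Funct. Anal. 259 (2010), 1577--1630.

\bibitem{HZ} Z. Hao and X. Zhang, \emph{Harnack estimates for nondivergence kinetic equations}, arXiv:2609.15534 (2026).

\bibitem{LMMNSZ} A. Loher, C. Mooney, C. Mouhot, L. Niebel, L. Silvestre and Y. Zhu, \emph{An Aleksandrov estimate for kinetic equations with rough coefficients}, arXiv:2610.13921 (2026).

\bibitem{Men11} S. Menozzi, \emph{Parametrix techniques and martingale problems for some degenerate Kolmogorov equations}, Electron. Commun. Probab. 16 (2011), 234--250.

\bibitem{Men18} S. Menozzi, \emph{Martingale problems for some degenerate Kolmogorov equations}, Stochastic Process. Appl. 128 (2018), 756--802; arXiv:1404.0461.

\bibitem{Pri} E. Priola, \emph{On weak uniqueness for some degenerate SDEs by global $L^p$ estimates}, Potential Anal. 42 (2015), 247--281; arXiv:1305.7174.

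\bibitem{Ste} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\end{thebibliography}

\end{document}
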